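\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{fact}[teo]{Fact}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\begin{center}\textbf{LOCALLY DEFINABLE HOMOTOPY OF MAPS AND SECTIONS}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
ABSTRACT. Baro and Otero proved that the semialgebraic and the o-minimal homotopy sets of two pairs $(M,A)$ and $(N,B)$ of regular paracompact locally semialgebraic spaces coincide when $A$ is closed. We remove the hypotheses on $A$ and on $N$, which need not even be Hausdorff. This follows from a theorem on sections, valid over every real closed field: the weak homotopy type of the space of sections of an arbitrary locally definable map with regular paracompact base is invariant under elementary extensions and o-minimal expansions. We also show that neither of the two hypotheses on $M$ can be removed.
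\end{quote}

\section{Introduction}

The homotopy theory of H.~Delfs and M.~Knebusch \cite{DK} rests on comparison theorems, one of which says that semialgebraic homotopy sets do not change when the real closed field is enlarged. E.~Baro and M.~Otero showed that they do not change either when the field is expanded to an o-minimal structure $\cR$, first for semialgebraic sets \cite{BO1} and then for locally semialgebraic spaces \cite[Thm.~6.1]{BO2}. In the latter result $\cR_0$ is the field structure of $\cR$, the pairs $(M,A)$ and $(N,B)$ are locally semialgebraic, $h$ prescribes the maps on a closed subspace $C$ of $M$, and the conclusion is that
$$\rho:[(M,A),(N,B)]_h^{\cR_0}\longrightarrow[(M,A),(N,B)]_h^{\cR}$$
is a bijection. It is assumed that $M$ and $N$ are regular and paracompact and that $A$ is closed. A.~Pi\k{e}kosz \cite{P} gave comparison theorems for systems of locally definable spaces, under the same assumptions, for both elementary extensions and o-minimal expansions. He also treated weakly definable spaces, which we do not consider.

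Here we settle which of these assumptions are needed. We prove that \emph{$\rho$ is a bijection whenever $M$ is regular and paracompact, with no condition on $N$, $A$, $B$ or $C$} (Theorem~\ref{maps}). Moreover, $\cR_0$ can be any o-minimal expansion of a real closed field, and $\cR$ any o-minimal expansion of an elementary extension of $\cR_0$. The statement with no hypothesis at all is false, already for $N=S^1$ and $A=B=C=\emptyset$. Without paracompactness of $M$ it fails in \emph{every} proper o-minimal expansion (Theorem~\ref{nonpara}). Without regularity it fails in $\mathbb{R}_{\rm an}$ and in $\mathbb{R}_{\exp}$, for a Hausdorff space with two charts (Theorem~\ref{nonreg}).

A map from $M$ to $N$ subject to pointwise conditions is a section of a subspace of $M\times N$, and our main result concerns sections. \emph{If $p:E\to M$ is any locally definable map in $\cR_0$, with $M$ regular and paracompact, then its spaces of sections in $\cR_0$ and in $\cR$ are weakly homotopy equivalent} (Theorem~\ref{main}). No fibration or properness hypothesis is made on $p$. The two main tools of the earlier proofs are then unavailable. Definable maps cannot in general be triangulated, and sections have no homotopy extension property: the projection of $\{xy=0\}$ to the $x$-axis has only one section, although its fibre over $0$ is a line.

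The closest results on sections that we know compare with the topological category over $\mathbb{R}$. C.~Rourke \cite{Ro} deformed continuous sections of piecewise linear maps into piecewise linear ones. S.~Sokantika and A.~Thamrongthanyalak \cite{ST} obtained definable continuous selections from continuous ones when the fibres have convex components, or when the base or the fibres lie in the line. We make no comparison of that kind. Our fields may be non-archimedean, and we use no approximation argument.

In Section~\ref{sprel} we introduce spaces of sections and their germs, and we treat maps which respect non-closed subsets. As in \cite{BO1}, the latter depends on Baro's Normal Triangulation Theorem \cite{B}. In Section~\ref{sglue} we pass from germs to global sections, adapting the method of successive refinements familiar from the theory of hypercoverings (see \cite[\S7.2.3]{L}). Section~\ref{sdef} contains the core of the proof, an induction on the dimension of the base. The results on locally definable spaces are deduced in Section~\ref{sld}, and the counterexamples are given in Section~\ref{sex}.

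\section{Preliminaries on spaces of sections}\label{sprel}

All structures are o-minimal expansions of real closed fields. By an \textbf{extension} $\cR_0\subset\cR$ we mean two such structures, with universes $R_0\subset R$, such that $\cR$ expands an elementary extension of $\cR_0$. It is an \textbf{expansion} if $R_0=R$. Given an extension, ``definable'' refers to $\cR$ and ``\textbf{basic}'' means definable in $\cR_0$, in both cases with parameters. We identify a basic set or map with its realization in $\cR$. In the setting of \cite{BO2}, basic means semialgebraic.

Maps are continuous unless we say otherwise. We write $I=[0,1]$, and $\Delta^j$ is the closed standard simplex. The simplices of a triangulation are open. The distance to the empty set is taken to be $1$. The elementary extension of a structure $\cS$ generated by a tuple $a$ is denoted by $\cS\langle a\rangle$. Besides the standard results of \cite{vdD}, we use the following.

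\begin{fact}\label{normal}\emph{\cite[Thm.~1.4]{B}} Let $K$ be a closed finite simplicial complex and let $S_1,\dots,S_l$ be definable subsets of $|K|$. There are a subdivision $K'$ of $K$ and a definable homeomorphism $\phi:|K|\to|K|$ such that each $\phi^{-1}(S_i)$ is a union of simplices of $K'$ and $\phi(\sigma)\subset\sigma$ for all $\sigma\in K$.
\end{fact}

\begin{fact}\label{tools}
\emph{(1) \cite[Thm.~4.5]{C}} Let $\ell$ be a definable function on a closed and bounded definable set. The set has a triangulation, partitioning finitely many given definable subsets, in which $\ell$ is affine on each simplex.\\
\emph{(2) \cite[Ch.~6, \S2]{vdD}} Given a definable family of continuous maps $g_c:X_c\to R^k$, the set of parameters can be partitioned into finitely many cells over each of which $(c,x)\mapsto g_c(x)$ is continuous.\\
\emph{(3) \cite[Ch.~8, Cor.~3.10]{vdD}} A definable function on a closed definable subset of a definable set extends to a definable function on the whole set.
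\end{fact}

\subsection{Sections and germs}

Let $\cS$ be a structure with universe $S$, and let $Z$, $L$ and $E\subset Z\times L\times S^k$ be definable in $\cS$. Let $U\subset Z$ be open and definable. A \textbf{section of $E$ over $U$ parametrized by} a definable set $P$ is a definable map $g:U\times L\times P\to S^k$ such that $(z,x,g(z,x,v))\in E$ for all $z,x,v$. A homotopy of such sections is a section parametrized by $P\times I$. We shall localize in $Z$ but never in $L$, and we omit $L$ when it is a point.

The sections parametrized by the simplices $\Delta^j$ form a simplicial set $\Gamma(U;E)^{\cS}$, written $\Gamma(E)^{\cS}$ if $U=Z$. For a point $a$ of $Z$ in an elementary extension, the \textbf{stalk} $\Gamma(E)^{\cS}_a$ is the direct limit of the $\Gamma(U;E)^{\cS}$ over the open sets $U$, definable in $\cS$, whose realization contains $a$.

A simplicial map from a finite ordered complex $K$ to $\Gamma(U;E)^\cS$ is the same as a section parametrized by $|K|$. Horns are semialgebraic retracts of simplices, so all these simplicial sets are Kan complexes. We say \textbf{equivalence} for weak homotopy equivalence. Recall (see \cite{DI,GJ}) that a map of Kan complexes $K_0\to K_1$ is an equivalence if and only if
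\begin{itemize}
\item[$(*)$] for each $j\geq0$, every $j$-simplex of $K_1$ with a given lifting of its boundary to $K_0$ is homotopic, relative to the boundary, to the image of a simplex of $K_0$ extending that lifting.
\end{itemize}
The homotopy fibres are then contractible Kan complexes. Equivalences have the two-out-of-three property and are preserved by increasing unions. For sections, $\Delta^j$ can be replaced in $(*)$ by any set semialgebraically homeomorphic to it.

\begin{lema}\label{base}
Let $\cS\prec\cS'$, let $Z$, $L$ and $E$ be definable in $\cS$ and let $a$ be a point of $Z$ in $\cS'$. Then $\Gamma(E)_a^{\cS}\to\Gamma(E)_a^{\cS'}$ and $\Gamma(E)^{\cS}\to\Gamma(E)^{\cS'}$ are equivalences.
\end{lema}

\begin{proof}
The second assertion is the first one with a point in place of $Z$ and $Z\times L$ in place of $L$. To check $(*)$ for the first, fix a section $g_\partial$ definable in $\cS$, over an open set $V\ni a$, parametrized by $\partial\Delta^j$. Write $B(\alpha,\delta)=\{z\in Z:|z-\alpha|<\delta\}$. Call $(\alpha,\delta,g)$ a \emph{filling} if $\delta>0$, $B(\alpha,\delta)\subset V$, and $g$ is a section over $B(\alpha,\delta)$, parametrized by $\Delta^j$, which extends $g_\partial$ there. Within a definable family, this is a first order condition. We are given a filling $(a,\delta,g)$ in $\cS'$.

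It belongs to a family of fillings $(a,\delta_c,g_c)$ definable in $\cS\langle a\rangle$. By Fact~\ref{tools}(2), applied in $\cS\langle a\rangle$, we may assume that $c$ ranges over a cell on which $\delta_c$ and $g_c$ are jointly continuous. Join our parameter by a definable path in this cell to a point with coordinates in $\cS\langle a\rangle$. Since $\delta_c$ has a positive minimum on the path, we obtain a homotopy of germs relative to $\partial\Delta^j$. So we may assume that the filling is definable in $\cS\langle a\rangle$.

Let $\pi$ be a coordinate projection such that $b=\pi(a)$ is a maximal subtuple of $a$ independent over $S$. Then $\cS\langle a\rangle=\cS\langle b\rangle$, so our filling is the member $c=b$ of a family of fillings $(\alpha_c,\delta_c,g_c)$ definable in $\cS$. As $b$ is generic, we may assume that $c$ ranges over an open cell on which the family is jointly continuous. The set $\Omega=\{(z,c):z\in B(\alpha_c,\delta_c)\}$ is open and contains $(a,b)$. Hence $g_{\pi(z)}(z,x,v)$ is a section definable in $\cS$ over the neighbourhood $\{z:(z,\pi(z))\in\Omega\}$ of $a$, and it extends $g_\partial$. For $z$ near $a$, the required homotopy is $g_{(1-t)b+t\pi(z)}(z,x,v)$.
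\end{proof}

\subsection{Maps of systems and families of arcs}

In this subsection $\cR_0\subset\cR$ is an expansion. For closed sets $A_i$, the next lemma is contained in \cite[Cor.~3.3]{BO1}.

\begin{lema}\label{systems}
Let $X$ and $Y$ be basic sets with basic subsets $A_1,\dots,A_r\subset X$ and $B_1,\dots,B_r\subset Y$, and let $C\subset X$ be closed and basic. Let $f:X\to Y$ be a definable map, basic on $C$, with $f(A_i)\subset B_i$ for all $i$. Then $f$ is definably homotopic to a basic map, relative to $C$ and through maps sending each $A_i$ into $B_i$.
\end{lema}

\begin{proof}
First, an observation. Let $D$ and $O$ be closed definable subsets of a definable set $T$, and let $\varphi\geq0$ be a definable function on $D$ with zero set $D\cap O$. Then $\varphi$ extends to a definable function $\geq0$ on $T$ with zero set $O$. Indeed, extend it by zero to $D\cup O$ and then to $T$, take the absolute value, and add the distance to $D\cup O$.

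Triangulating in $\cR_0$, we may assume that $Y$ and the $B_i$ are unions of simplices of a closed complex $J$. We may also assume that $X$, the $A_i$ and the sets $C\cap f^{-1}(\tau)$, $\tau\in J$, are unions of simplices of a closed complex $K$. Apply Fact~\ref{normal} to the sets $f^{-1}(\tau)$ and put
$$F(x,t)=f\big((1-t)x+t\phi(x)\big),\qquad (x,t)\in X\times I.$$
The argument of $f$ stays in the simplex of $K$ which contains $x$. Thus $F$ is well defined, $F(A_i\times I)\subset B_i$, and for $x\in C$ the points $F(x,t)$ and $f(x)$ lie in the same simplex of $J$. Moreover, the preimage of each simplex of $J$ under $F(-,1)$ is a union of simplices of $K'$, hence basic.

Apply the observation in $\cR_0$ to each barycentric coordinate of $f|_C$, with $O$ the zero set of the same coordinate of $F(-,1)$, and divide the resulting functions by their sum. We get a basic map $g:X\to Y$ with $g|_C=f|_C$ and with $g(x)$ in the same simplex as $F(x,1)$ for all $x$. Now repeat this in $\cR$, with $T=X\times I$ and $D=(X\times\{0,1\})\cup(C\times I)$, for the map on $D$ which is $f$ on $(X\times\{0\})\cup(C\times I)$ and $g$ on $X\times\{1\}$. We get a homotopy $H$ from $f$ to $g$, relative to $C$, with $H(x,t)$ always in the same simplex as $F(x,t)$. In particular $H(A_i\times I)\subset B_i$.
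\end{proof}

\begin{lema}\label{arcs}
Let $Y\subset I\times R^l$ be basic and let $\ell:Y\to I$ be the first coordinate. Let $P$ be a basic set and $Q$ a closed basic subset. Let $\lambda:P\times[0,\delta)\to Y$ be a definable map, basic on $Q\times[0,\delta)$, with $\ell(\lambda(u,t))=t$. After decreasing $\delta>0$, the map $\lambda$ is definably homotopic to a basic one, relative to $Q\times[0,\delta)$ and through maps satisfying the same identity.
\end{lema}

\begin{proof}
We may assume that $Y$ is bounded. By Fact~\ref{tools}(1) for its closure, we may then assume that $Y$ is a union of simplices of a closed complex on whose simplices $\ell\geq0$ is affine. Let $\eta$ be the least positive value of $\ell$ at a vertex. For a point $\xi$ with barycentric coordinates $\xi_v$, put $s=\sum_{\ell(v)>0}\xi_v$, so that $\eta s\leq\ell(\xi)$. If $\ell(\xi),t\in(0,\eta)$, let $r=t/\ell(\xi)$. Then $0<s<1$ and $0<rs<1$, and we define a point $\Theta(\xi,t)$ by
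$$\Theta(\xi,t)_v=r\xi_v\ \text{ if }\ell(v)>0,\qquad \Theta(\xi,t)_v=\frac{1-rs}{1-s}\,\xi_v\ \text{ if }\ell(v)=0.$$
It lies in the same simplex as $\xi$, it satisfies $\ell(\Theta(\xi,t))=t$, and
$$\sum_v|\Theta(\xi,t)_v-\xi_v|=2|r-1|s\leq 2|t-\ell(\xi)|/\eta.$$
Thus $\Theta(\xi,\ell(\xi))=\xi$, and $\Theta$ remains continuous if we add the values $\Theta(\xi,0)=\xi$ for $\ell(\xi)=0$.

Take $\delta<\eta$. Lemma~\ref{systems} gives a homotopy $\lambda_\tau$ from $\lambda$ to a basic map, relative to $Q\times[0,\delta)$, which sends $P\times\{0\}$ into $\{\ell=0\}$ and $P\times(0,\delta)$ into $\{0<\ell<\eta\}$. Then $\Theta(\lambda_\tau(u,t),t)$ is as required.
\end{proof}

\section{From germs to sections}\label{sglue}

For a covering $U_0,\dots,U_q$ and a nonempty $T\subset\{0,\dots,q\}$ we write $U_T=\bigcap_{i\in T}U_i$, and $\Delta^T$ for the corresponding face of $\Delta^q$. The support of $\mu\in\Delta^q$ is $\supp\mu=\{i:\mu_i>0\}$.

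\begin{lema}\label{nerve}
Let $F$ be a presheaf of simplicial sets on the open definable subsets of a definable set $X$. Suppose that for each $j\geq0$ and each map $\partial\Delta^j\to F(U)$, the set $U$ is a finite union of open definable sets over each of which the map extends to $\Delta^j$. Then there are an open definable covering $U_0,\dots,U_q$ of $X$ and simplices $\xi_T:\Delta^T\to F(U_T)$, for all $T$ with $U_T\neq\emptyset$, such that for $T'\subset T$ the restriction of $\xi_{T'}$ to $U_T$ is the face $\Delta^{T'}$ of $\xi_T$.
\end{lema}

\begin{proof}
Call such data, given only for $|T|\leq j+1$, a \emph{$j$-system}. The covering $\{X\}$ carries the empty $(-1)$-system. Suppose that a $(j-1)$-system is given. For each $T$ with $|T|=j+1$ and $U_T\neq\emptyset$ it provides a map $\partial\Delta^T\to F(U_T)$. Choose a finite open definable covering $\mathcal{O}_T$ of $U_T$ and an extension to $\Delta^T$ over each of its members.

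Triangulate $X$, partitioning the $U_i$ and the members of all the $\mathcal{O}_T$. For each simplex $\sigma\subset X$, let $U'_\sigma$ be the trace on $X$ of the open star of the barycentre of $\sigma$ in the barycentric subdivision. These sets cover $X$. Several of them can meet only if their indices form a chain of faces. Moreover, $U'_\sigma$ is contained in every open subset of $X$ which contains $\sigma$ and is a union of simplices. Choose $\pi(\sigma)$ with $\sigma\subset U_{\pi(\sigma)}$, and number the new covering so that $\pi$ is weakly increasing.

Let $\Lambda$ be a set of at most $j+1$ simplices with $U'_\Lambda\neq\emptyset$, and let $T=\pi(\Lambda)$. If $|T|\leq j$, let $\xi'_\Lambda$ be the pull-back of $\xi_T$ along $\pi:\Lambda\to T$, restricted to $U'_\Lambda$. If $|T|=j+1$, the largest simplex $\sigma$ of $\Lambda$ lies in $U_T$, and hence in some $O\in\mathcal{O}_T$. Then $U'_\Lambda\subset U'_\sigma\subset O$, and we let $\xi'_\Lambda$ be the restriction of the extension chosen over $O$. This defines a $j$-system. No point lies in more than $\dim X+1$ members of the new covering, so for $j=\dim X$ we are done.
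\end{proof}

In the next statement $\cR_0\subset\cR$ is an extension, $\cU$ is an $|R|^+$-saturated elementary extension of $\cR$, and $\cU_0$ is its reduct to the language of $\cR_0$. Note that $\cU_0\subset\cU$ is an expansion.

\begin{prop}\label{glue}
Let $Z$, $L$ and $E_1\subset E_2\subset\dots\subset Z\times L\times R^k$ be basic sets. Let $X\subset Z$ be open and definable, and let $f$ be a definable section of some $E_c$ over $X$. Suppose that for every point $a$ of $X$ in $\cU$ the map
$$\textstyle\bigcup_{c\in\mathbb N}\Gamma(E_c)_a^{\cU_0}\longrightarrow\bigcup_{c\in\mathbb N}\Gamma(E_c)_a^{\cU}$$
is an equivalence. Then there are $c,q\in\mathbb{N}$ and\\
\emph{(i)} basic sets $V_T\subset Z$, defining $W=\{(z,\mu)\in Z\times\Delta^q:z\in V_{\supp\mu}\}$,\\
\emph{(ii)} a basic map $G:W\times L\to R^k$ with $(z,x,G(z,\mu,x))\in E_c$, and\\
\emph{(iii)} a definable map $\mu:X\to\Delta^q$ with graph in $W$,\\
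such that $f$ is definably homotopic to $(z,x)\mapsto G(z,\mu(z),x)$ through sections of $E_c$ over $X$.
\end{prop}

\begin{proof}
For $U\subset X$ open and definable, put
$$\textstyle\Gamma_1(U)=\bigcup_c\Gamma(U;E_c)^{\cR},\qquad \Gamma_0(U)=\varinjlim_{V}\bigcup_c\Gamma(V;E_c)^{\cR_0},$$
where $V$ ranges over the basic open subsets of $Z$ containing $U$. Let $F(U)$ be the homotopy fibre of $\Gamma_0(U)\to\Gamma_1(U)$ over $f|_U$. Explicitly, a $j$-simplex of $F(U)$ consists of a $j$-simplex $G$ of $\Gamma_0(U)$ and a section $H$ over $U$, parametrized by $\Delta^j\times I$, with $H(z,x,v,0)=f(z,x)$ and $H(z,x,v,1)=G(z,x,v)$.

The stalk of $F$ at a point $a$ of $X$ in $\cU$ is a homotopy fibre of the map $\bigcup_c\Gamma(E_c)_a^{\cR_0}\to\bigcup_c\Gamma(E_c)_a^{\cR}$. This map is an equivalence, by our hypothesis and Lemma~\ref{base} for $\cR_0\prec\cU_0$ and $\cR\prec\cU$. So the stalk is a contractible Kan complex. Hence a map $\partial\Delta^j\to F(U)$ extends to $\Delta^j$ over an $\cR$-definable neighbourhood of any given point of $U$ in $\cU$. By saturation, finitely many of these neighbourhoods cover $U$.

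Lemma~\ref{nerve} now gives a covering $U_0,\dots,U_q$ and compatible simplices $(G_T,H_T)$, all with values in a single $E_c$. Represent $G_T$ over a basic open set $V_T\supset U_T$, and put $V_T=\emptyset$ if $U_T=\emptyset$. Shrinking the $V_T$ in order of increasing $|T|$, we arrange that for $T'\subset T$ we have $V_T\subset V_{T'}$ and $G_T=G_{T'}$ on $V_T\times L\times\Delta^{T'}$.

Let $\theta:\Delta^q\to\Delta^q$ be the map with $\theta(\mu)_i$ proportional to $\max(0,\mu_i-\frac1{2q+2})$. For $(z,\mu)\in W$, define $G(z,\mu,x)=G_{\supp\mu}(z,x,\theta(\mu))$. If $\mu$ is close to a point with support $T$, then
$$\supp\theta(\mu)\subset T\subset\supp\mu,$$
and so $G(z,\mu,x)=G_T(z,x,\theta(\mu))$. Therefore $G$ is continuous. Let $\mu_i(z)$ be proportional to the distance from $z$ to $X\setminus U_i$. Then $z\in U_{\supp\mu(z)}$, which gives (iii). The required homotopy is $H_{\supp\mu(z)}(z,x,\theta(\mu(z)),t)$, which is continuous for the same reason as $G$.
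\end{proof}

\section{Sections over definable sets}\label{sdef}

\begin{teo}\label{affine}
For every extension $\cR_0\subset\cR$ and all basic sets $M$ and $E\subset M\times R^k$, the map $\Gamma(E)^{\cR_0}\to\Gamma(E)^{\cR}$ is an equivalence.
\end{teo}

By Lemma~\ref{base} it is enough to treat expansions. Consider the following two assertions, each made for all expansions $\cR_0\subset\cR$ and all basic $M$ and $E\subset M\times R^k$ with $\dim M\leq n$.
\begin{itemize}
\item[$(A_n)$] $\Gamma(E)^{\cR_0}\to\Gamma(E)^{\cR}$ is an equivalence.
\item[$(B_n)$] $\Gamma(E)_a^{\cR_0}\to\Gamma(E)_a^{\cR}$ is an equivalence for every $a\in M$.
\end{itemize}
In $(B_n)$ the point $a$ has its coordinates in $R$. The assertion $(A_{-1})$, about the empty base, is trivial. So the theorem follows from the next two propositions.

\begin{prop}
$(B_n)$ implies $(A_n)$.
\end{prop}

\begin{proof}
Let $f$ be a definable section of $E$ parametrized by $\Delta^m$ which is basic on $M\times\partial\Delta^m$. We apply Proposition~\ref{glue} with $X=Z=M$, $L=\Delta^m$ and every $E_c$ equal to the basic set
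$$E'=\{(z,u,e):(z,e)\in E,\text{ and }e=f(z,u)\text{ if }u\in\partial\Delta^m\}.$$
Its hypothesis holds by $(B_n)$ for $\cU_0\subset\cU$. Indeed, $(*)$ in degree $j$ for the stalks of $E'$ is an instance of $(*)$ for the stalks of $E$, with the ball $\Delta^m\times\Delta^j$ as set of parameters.

So $f$ is homotopic, relative to $M\times\partial\Delta^m$, to $G(z,\mu(z),u)$. A map $M\to\Delta^q$ has its graph in $W$ exactly when it sends each $M\setminus V_T$ into $\{\mu:\supp\mu\neq T\}$. By Lemma~\ref{systems}, $\mu$ is homotopic through such maps to a basic one. Composing with $G$ completes the verification of $(*)$.
\end{proof}

The other implication is harder, because the values of a family of germs at $a$ cannot be deformed freely. We first keep these values fixed and use $(A_{n-1})$ on the small spheres around $a$. This replaces the family of germs by a family of arcs in a basic set, to which Lemma~\ref{arcs} applies.

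\begin{prop}
For $n\geq0$, $(A_{n-1})$ implies $(B_n)$.
\end{prop}

\begin{proof}
We may take $a=0$. Let $P=\{u\in R^m:|u|\leq2\}$ and $Q=\{u\in P:|u|=2\}$. After replacing $M$ by a ball around $0$, we are given a definable section $f:M\times P\to R^k$ of $E$ which is basic on $M\times Q$. We must deform its germ at $0$ into a basic one, relative to $Q$. The map $u\mapsto 2u/\max(1,|u|)$ is homotopic to the identity of $P$ relative to $Q$. Composing with it, we may assume that $f$ is basic on $M\times\{u\in P:|u|\geq1\}$. Put $h(u)=f(0,u)$, $L_t=\{x\in M:|x|=t\}$ and
$$\omega(t)=t+\sup\{|f(x,u)-h(u)|:x\in L_t,\ u\in P\},$$
where $\sup\emptyset=0$. Since $P$ is closed and bounded, $\omega$ is finite and continuous on some interval $[0,\delta)$, and $\omega(0)=0$.

\medskip
\emph{Step 1: an infinitesimal sphere.} Let $\epsilon>0$ be smaller than every positive element of $R$. In this step we work in the extension $\cR_0\langle\epsilon\rangle\subset\cR\langle\epsilon\rangle$, and $\cU$ is chosen for it. Let $L=L_\epsilon$. We have $\dim L\leq n-1$, because $\dim L_t=n$ for at most finitely many $t$. Let $Z$ be the set of triples $z=(u,y,w)$, where $u\in P$, $y$ is a $k$-tuple and $w>0$. For $c\in\mathbb{N}$, let $E_c$ be the basic set of all $(z,x,e)$ with $z\in Z$, $x\in L$ and
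$$(x,e)\in E,\qquad |e-y|\leq cw,\qquad e=f(x,u)\ \text{ if }|u|\geq1.$$
The map $(z,x)\mapsto f(x,u)$ is a section of $E_2$ over the open definable set
$$X=\{(u,y,w)\in Z:|y-h(u)|+\omega(\epsilon)<2w\}.$$
We check the hypothesis of Proposition~\ref{glue} at a point $z_0=(u_0,y_0,w_0)$ of $X$ in $\cU$.

Suppose first that $|u_0|<1$. Near $z_0$ the last condition defining $E_c$ is void, and we have $|y-y_0|\leq w$ and $w_0\leq2w$. So if $g$ is a germ of a section of $E_c$, then $g((1-\tau)z+\tau z_0,x,v)$ is a homotopy of germs of sections of $E_{2c+1}$. In each of the structures $\cU_0$ and $\cU$, this deforms the union of the stalks onto the subcomplex of germs independent of $z$. That subcomplex is
$$\textstyle\bigcup_c\Gamma\big(\{(x,e)\in E:x\in L,\ |e-y_0|\leq cw_0\}\big).$$
Hence the comparison map is an equivalence, by $(A_{n-1})$ for $\cU_0\subset\cU$.

Suppose now that $|u_0|\geq1$. For $z$ near $z_0$ put $\bar u=u/\min(1,|u|)$ and $\bar z=(\bar u,y,w)$. Then $\bar z=z$ whenever $|u|\geq1$, and $\bar z\in X$ for $z$ near $z_0$. So $(z,x)\mapsto f(x,\bar u)$ is a basic germ of a section of $E_2$. In both structures, the homotopy $g((1-\tau)z+\tau\bar z,x,v)$ contracts the union of the stalks to this vertex. Again the comparison map is an equivalence.

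Thus Proposition~\ref{glue} provides $c$, $q$, $W$, $G$, $\mu$ and a homotopy. We restrict the last two to the points $(u,h(u),\omega(\epsilon))$ of $X$.

\medskip
\emph{Step 2: all small spheres.} The objects just found are the members $t=\epsilon$ of families $W_t$, $G_t$ definable in $\cR_0$ and $\mu_t$, $H_t$ definable in $\cR$. Their first order properties hold for all small $t>0$ in $R$. After decreasing $\delta<1$, and using Fact~\ref{tools}(2), the families of maps are jointly continuous for $0<t<\delta$ and have the following properties.
\begin{itemize}
\item $W_t\subset P\times R^k\times R_{>0}\times\Delta^q$ and $G_t:W_t\times L_t\to R^k$. Every value $e=G_t(u,y,w,\mu,x)$ satisfies $(x,e)\in E$ and $|e-y|\leq cw$, and $e=f(x,u)$ if $|u|\geq1$.
\item $\mu_t:P\to\Delta^q$ satisfies $(u,h(u),\omega(t),\mu_t(u))\in W_t$.
\item $H_t:L_t\times P\times I\to R^k$ is a homotopy through sections of $E$ from $f(x,u)$ to $G_t(u,h(u),\omega(t),\mu_t(u),x)$. It is constant for $|u|\geq1$, and $|H_t(x,u,\tau)-h(u)|\leq c\,\omega(t)$.
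\end{itemize}
By the last inequality, $H_{|x|}(x,u,\tau)$ extends continuously to $x=0$ with value $h(u)$. It is therefore a homotopy of germs, relative to $Q$, from $f$ to a germ which we call $f_1$.

\medskip
\emph{Step 3: reduction to arcs.} Let $Y$ be the basic set of all tuples $\xi=(t,u,y,w,\nu)$ in $[0,\delta)\times P\times R^k\times R\times R^{q+1}$ which satisfy one of the following:
\begin{itemize}
\item[(a)] $t>0$, $|u|\leq1$ and $(u,y,w,\nu/t)\in W_t$;
\item[(b)] $t>0$ and $|u|>1$;
\item[(c)] $t=w=0$, $\nu=0$, $(0,y)\in E$, and $y=h(u)$ if $|u|\geq1$.
\end{itemize}
For $\xi\in Y$ and $x\in L_t$, let $\widehat G(\xi,x)$ be $G_t(u,y,w,\nu/t,x)$ in case (a), $f(x,u)$ in case (b), and $y$ in case (c). Then $\widehat G$ is basic and $(x,\widehat G(\xi,x))\in E$.

Let us see that $\widehat G$ is continuous. On the closed part $|u|\geq1$ of its domain it equals $f(x,u)$. On the closed part $|u|\leq1$ it is continuous where $t>0$, and the inequality $|\widehat G(\xi,x)-y|\leq cw$ gives continuity where $t=0$.

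Put $\chi(u)=\min(1,2-|u|)$ and define $\lambda:P\times[0,\delta)\to Y$ by
$$\lambda(u,t)=\big(t,\,u,\,h(u),\,\chi(u)\omega(t),\,\chi(u)\,t\,\mu_t(u)\big),\qquad\lambda(u,0)=(0,u,h(u),0,0).$$
This map is definable, and it is continuous because $\mu_t$ is bounded. It is basic on $Q\times[0,\delta)$, where $\chi$ vanishes. Moreover $f_1(x,u)=\widehat G(\lambda(u,|x|),x)$. Let $\lambda_\tau$ be the homotopy given by Lemma~\ref{arcs}. Then $\widehat G(\lambda_\tau(u,|x|),x)$ deforms $f_1$ into a basic germ, relative to $Q$.
\end{proof}

\section{Homotopy sets of locally definable spaces}\label{sld}

We follow the terminology of \cite[\S2]{BO2}, but we impose no separation axiom unless it is stated. A \textbf{locally definable space} is a set covered by charts, each in bijection with a definable set, whose overlaps are open and definable and whose transition maps are definable homeomorphisms. A subset is an \textbf{admissible subspace} if its trace on each chart is definable. It is a \textbf{definable subspace} if, in addition, finitely many charts cover it. An \textbf{ld-map} is a continuous map which sends each chart definably into a definable subspace. A space is \textbf{paracompact} if it has a covering by open definable subspaces, only finitely many of which meet any given chart. An \textbf{LD-space} is a Hausdorff, regular and paracompact locally definable space.

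\begin{fact}\label{LD}\emph{\cite[Rmk.~2.6, Facts 2.7 and 5.1]{BO2}} In an LD-space, every definable subspace is isomorphic to a definable set, and its closure is a definable subspace. The connected components are open admissible subspaces. Each of them is a union of countably many open definable subspaces, finitely many of which suffice to cover any given definable subspace of the component.
\end{fact}

Fix an extension $\cR_0\subset\cR$. Spaces, subspaces and ld-maps of $\cR_0$ are again called basic, and we realize them in $\cR$ chart by chart. For an ld-map $p:E\to M$, let $\Gamma(p)$ be the Kan complex whose $j$-simplices are the ld-maps $s:M\times\Delta^j\to E$ with $p(s(x,v))=x$.

\begin{teo}\label{main}
Let $p:E\to M$ be a basic ld-map, where $M$ is a basic LD-space and $E$ is any basic locally definable space. Then
$$\Gamma(p)^{\cR_0}\longrightarrow\Gamma(p)^{\cR}$$
is a weak homotopy equivalence. Moreover, an ld-section $s$ of $p$ in $\cR$ which is basic on a basic admissible subspace $C$ of $M$ is ld-homotopic to a basic section, through sections and relative to $C$.
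\end{teo}

\begin{proof}
The second assertion, for $E\times\Delta^j\to M\times\Delta^j$ and $C=M\times\partial\Delta^j$, gives $(*)$ and hence the first. For a fixed $M$, it suffices to prove the second assertion for $C=\emptyset$ and all $E$. Indeed, we can replace $E$ by the basic admissible subspace $p^{-1}(M\setminus C)\cup s(C)$.

\emph{Case 1: $M$ is a basic set.} We replace $E$ by a basic set, using a variant of Segal's construction for open coverings \cite{Se}. Cover $s(M)$ by basic charts $\phi_i:E_i\to R^k$, $0\leq i\leq q$, with bounded images. Let $E'$ be the basic set of all tuples
$$\big(p(e),\mu,\mu_0\phi_0(e),\dots,\mu_q\phi_q(e)\big),\qquad \mu\in\Delta^q,\quad e\in\textstyle\bigcap_{i\in\supp\mu}E_i,$$
where $\mu_i\phi_i(e)$ means $0$ if $\mu_i=0$. On the open set $\{\mu_i>0\}$ we recover $e$ from $(x,\mu,y_0,\dots,y_q)\in E'$ as $\phi_i^{-1}(y_i/\mu_i)$. This defines a basic ld-map $r:E'\to E$ over $M$.

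Take a definable map $\mu:M\to\Delta^q$ with $\{\mu_i>0\}=s^{-1}(E_i)$ for all $i$. The maps $\mu_i\cdot(\phi_i\circ s)$, extended by zero, are continuous because the $\phi_i$ are bounded. So $s=r\circ s'$ for a definable section $s'$ of $E'\to M$. By Theorem~\ref{affine}, $s'$ is homotopic through sections to a basic one, and we compose with $r$.

\emph{Case 2: $M$ is an LD-space.} We use the infinite concatenation of \cite[III.4.2]{DK} and \cite[Thm.~6.1]{BO2}, with cut-off functions in place of homotopy extension. By Fact~\ref{LD} in $\cR_0$, we may assume that $M$ is connected and choose closed basic definable subspaces $Y_n\subset\inte Y_{n+1}$, $n\geq0$, such that each chart lies in some $Y_n$. Each $Y_n$ is isomorphic to a basic set. Choose basic functions $\chi_n:Y_{n+1}\to I$ equal to $1$ on $Y_n$ and to $0$ outside $\inte Y_{n+1}$.

Put $Y_{-1}=\emptyset$ and $s_0=s$, and suppose that $s_n$ is a section of $p$ which is basic on $Y_{n-1}$. Case 1 gives a homotopy $H_n$ of sections over $Y_{n+1}$, relative to $Y_{n-1}$, from $s_n$ to a basic section. Define $K_n(x,t)=H_n(x,\chi_n(x)t)$ on $Y_{n+1}$ and $K_n(x,t)=s_n(x)$ elsewhere. This is an ld-homotopy of sections over $M$, relative to $Y_{n-1}$, and $s_{n+1}=K_n(-,1)$ is basic on $Y_n$.

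On $Y_n\times I$, run $K_i$ during $[1-2^{-i},1-2^{-i-1}]$ for $i=0,\dots,n$, and stay constant afterwards. These definable homotopies are compatible, since $K_i$ is constant on $Y_n$ for $i>n$. Together they form an ld-homotopy from $s$ to a section which is basic on every $Y_n$, and hence basic.
\end{proof}

Let $A$ and $C$ be admissible subspaces of $M$, let $B$ be an admissible subspace of $N$, and let $h:C\to N$ be an ld-map with $h(A\cap C)\subset B$. Recall that $[(M,A),(N,B)]_h$ is the set of ld-maps $M\to N$ which send $A$ into $B$ and extend $h$, modulo ld-homotopies through such maps.

\begin{teo}\label{maps}
Let $M$ be a basic LD-space and let $N$ be any basic locally definable space. For arbitrary basic $A$, $B$, $C$ and $h$ as above, the map
$$\rho:[(M,A),(N,B)]_h^{\cR_0}\longrightarrow[(M,A),(N,B)]_h^{\cR}$$
is a bijection. More generally, for each basic admissible subspace $\Omega$ of $M\times N$, the same holds for the ld-maps $M\to N$ with graph in $\Omega$, modulo ld-homotopies through such maps.
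\end{teo}

\begin{proof}
The homotopy classes in the second statement are the connected components of $\Gamma(p)$ for the projection $p:\Omega\to M$, so Theorem~\ref{main} applies. For the first statement, let $\Omega$ be the set of all $(x,y)$ such that $y\in B$ if $x\in A$, and $y=h(x)$ if $x\in C$.
\end{proof}

Other choices of $\Omega$ cover systems $(M,A_1,\dots,A_r)$ of arbitrary subspaces, and in particular stratum-preserving maps. Fibre products give the following.

\begin{cor}
Let $M\to Z$ and $N\to Z$ be basic ld-maps, with $M$ an LD-space. The sets of fibrewise homotopy classes of ld-maps $M\to N$ over $Z$ in $\cR_0$ and in $\cR$ coincide. If $N$ is also an LD-space, then $M$ and $N$ are fibre homotopy equivalent over $Z$ in $\cR_0$ if and only if they are so in $\cR$.
\end{cor}

\begin{proof}
Take $\Omega=M\times_ZN$. For the last assertion, represent a fibre homotopy equivalence and its inverse by basic maps. By the injectivity of $\rho$, their two composites are fibrewise homotopic to the identities in $\cR_0$.
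\end{proof}

\begin{cor}
The homotopy groups and the singular homology groups of any locally definable space are invariant under elementary extensions and o-minimal expansions.
\end{cor}

\begin{proof}
They are the homotopy and homology groups of $\Gamma(p)$, where $p$ is the map from the space to a point.
\end{proof}

\section{Examples: the hypotheses on the source}\label{sex}

Both examples have as target the circle $S^1\subset R^2$. We use that its identity map is not definably null-homotopic (see \cite[\S4]{BO1}).

\subsection{Paracompactness}

The space below is a variant of the Pr\"ufer manifold.

\begin{teo}\label{nonpara}
Let $\cR_0\subset\cR$ be an expansion in which some definable set is not basic. Then there is a connected, Hausdorff and regular locally semialgebraic manifold $M$ such that $\rho:[M,S^1]^{\cR_0}\to[M,S^1]^{\cR}$ is not surjective.
\end{teo}

\begin{proof}
Every definable set is a boolean combination of closed definable sets. So some closed definable set $D\subset R^n$ is not basic.

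Fix $o\in S^1$ and put $\kappa(t)=|t-o|^2$ for $t\in S^1$. For each $y\in R^n$ take a copy $M_y$ of $R^n\times S^1$, with coordinates $(v,t)$. Identify its open part $t\neq o$ with one fixed set $U=R^n\times(S^1\setminus\{o\})$, with coordinates $(x,t)$, by means of
$$x=y+\kappa(t)v.$$
Let $M$ be the resulting connected manifold, with charts $M_y$. The functions $x$ and $t$ extend continuously to $M$, and two points with the same $(x,t)$ lie in a common chart. Hence $M$ is Hausdorff. The subset $\{|v|\leq r\}$ of $M_y$ is contained in $\{|x-y|\leq r\kappa(t)\}$, which is closed in $M$ and contained in $M_y$. So small closed neighbourhoods in $M_y$ are closed in $M$, and $M$ is regular.

Let $\gamma_y:S^1\to M_y$ be the loop $v=0$. For an ld-map $F:M\to S^1$ put
$$D(F)=\{y\in R^n:F\circ\gamma_y\text{ is not definably null-homotopic}\}.$$
This set depends only on the ld-homotopy class of $F$. If $F$ is basic, the loops $F\circ\gamma_y$ form a basic family, since they are the continuous extensions of the maps $t\mapsto F|_U(y,t)$. By Fact~\ref{tools}(2), $R^n$ is then a finite union of basic cells on each of which their homotopy class is constant. So $D(F)$ is basic. It remains to find an ld-map $F$ in $\cR$ with $D(F)=D$.

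Let $e:I\to S^1$ be a semialgebraic loop at $o$ which maps $(0,1)$ homeomorphically onto $S^1\setminus\{o\}$. Define $F=o$ outside $U$, and on $U$ put
$$F(x,e(r))=e\big(r\,\psi(x,e(r))\big),\qquad \psi(x,t)=\max\Big(0,\,1-\frac{\operatorname{dist}(x,D)}{|t-o|}\Big).$$
Consider a point of $M_y$ with $t=o$. If $y\notin D$, then $\psi=0$ near it. If $y\in D$, then $\operatorname{dist}(x,D)\leq|t-o|^2|v|$, so $\psi$ tends to $1$ at that point. In both cases $F$ is continuous there, and therefore $F$ is an ld-map. For $y\in D$ the loop $F\circ\gamma_y$ is the identity. For $y\notin D$ it factors continuously through $e:I\to S^1$, because $r\psi$ vanishes for $t$ near $o$. Hence $D(F)=D$.
\end{proof}

\subsection{Regularity}

Here we twist the classical plane with two origins, a relative of Robson's non-regular space (see \cite[Ch.~10]{vdD}), so that continuity forces a functional equation.

\begin{teo}\label{nonreg}
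Let $\cR_0$ be the real field and let $\cR$ be an o-minimal expansion of it which defines $2^x$ on $[0,1]$. There is a Hausdorff semialgebraic space $M$ with two charts, hence paracompact, such that $\rho:[M,S^1]^{\cR_0}\to[M,S^1]^{\cR}$ is not surjective.
\end{teo}

\begin{proof}
The groups $T_1=\mathbb{R}/\mathbb{Z}$ and $T_2=\mathbb{R}_{>0}/2^{\mathbb{Z}}$ are semialgebraic, with universes $[0,1)$ and $[1,2)$. With their group topologies, both are semialgebraically homeomorphic to $S^1$, and we identify them with it. The map $\theta:T_1\to T_2$, $r\mapsto2^r$, is a definable isomorphism. Let $Y=T_1\times T_2$, fix an irrational $\alpha\in(0,1)$, and let $\tau:Y\to Y$ be the translation by $(\alpha,2^\alpha)$. It is semialgebraic.

Put $D=(0,1)\times(-1,1)$ and $D^*=\{(s,t)\in D:t\neq0\}$, and take the charts
$$M_1=Y\times D,\qquad M_2=Y\times(D^*\cup\{(0,0)\}).$$
Glue $(y,s,t)\in M_1$ to $(y,s,t)\in M_2$ if $t>0$, and to $(\tau(y),s,t)\in M_2$ if $t<0$. The resulting space $M$ is Hausdorff, because $(s,t)$ is continuous on $M$ and two points with the same $(s,t)$ lie in a common chart.

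Let $F:M\to S^1$ be continuous, and let $F_0(y)$ be its value at $(y,0,0)\in M_2$. Fix $y$ and a closed neighbourhood $O$ of $F_0(y)$. In the chart $M_1$ we have $F(y,s,t)\in O$ for all small $s,t>0$, and so $F(y,s,0)\in O$ for all small $s>0$. Thus $F(y,s,0)$ tends to $F_0(y)$ as $s\to0$. The same argument with $t<0$ shows that it tends to $F_0(\tau(y))$. Hence $F_0\circ\tau=F_0$.

The element $(\alpha,2^\alpha)$ generates a dense subgroup of the graph of $\theta$. So each nonempty fibre of $F_0$ contains a translate of this graph. Suppose that $F$ is semialgebraic. No semialgebraic curve contains such a translate, so every nonempty fibre of $F_0$ has dimension $2$. Then $F_0$ takes finitely many values, and it is constant because $Y$ is connected. Consequently, $F_0$ is null-homotopic for every definable $F$ whose class lies in the image of $\rho$.

On the other hand, $\varphi(a,b)=a-\theta^{-1}(b)$ is a definable map $Y\to T_1$ which is invariant under $\tau$. So the formula $F(y,s,t)=\varphi(y)$, in both charts, gives a definable map on $M$ with $F_0=\varphi$. Since $\varphi$ is the identity on $T_1\times\{1\}$, it is not null-homotopic.
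\end{proof}

\end{document}
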